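# Polyak–Ruppert averaging without linearization: limit theory and honest online inference for Q-learning with ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit theory of averaged stochastic approximation rests on linearizing the mean field at its root. For Q-learning this excludes tied optimal actions and gives no control near ties. We prove a functional central limit theorem for contractive stochastic approximation with Markov data that needs no differentiability and holds uniformly over models. It covers Q-learning on every finite discounted MDP sampled by an exploring policy. When a noisy tie is reachable, the Polyak–Ruppert average is not $\sqrt T$-consistent, and random-scaling intervals can have limiting coverage zero. Regressing the iterates on the square root of the step size restores $\sqrt T$-normality and exact asymptotic coverage. A convexity property of the bias then gives a constant-memory interval that is valid uniformly over all action gaps, and that has the oracle length when the optimal policy is unique.

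## 1. Introduction

Consider the recursion
$$x_{t+1}=x_t-\eta_tH(x_t,\xi_t),\qquad t\ge1, \tag{1}$$
driven by a Markov chain $(\xi_t)$. Li, Liang and Zhang [1] proved a functional central limit theorem (FCLT) for its partial sums and derived online confidence intervals. Like the Polyak–Juditsky theorem [2], their result requires the mean field to be differentiable at the root. For Q-learning they therefore assume a unique optimal action in every state. This concerns the unknown quantity being estimated, and it fails whenever two routes are equally good.

### Best previously known results

*Differentiable mean fields.* This theory is now sharp. There are FCLTs [1, 3], rates in the FCLT [4], and Gaussian approximation bounds for asynchronous Q-learning [5], including the optimal rate $T^{-1/4}$ [6]. For Q-learning, these works assume a positive action gap or a quadratic linearization remainder.

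*Nondifferentiable mean fields.* Non-Gaussian limits of the last iterate go back to [7, 8]. For a constant step $\eta$, Zhang, Huo, Chen and Xie [9] proved that the rescaled stationary law converges as $\eta\to0$. They showed that the bias has order $\sqrt\eta$ at ties, and proposed Richardson–Romberg extrapolation. Zhang and Xie [10] extended this to Markov noise and asynchronous Q-learning. These are steady-state results for a fixed model. They do not give a $\sqrt T$-scale limit for decreasing-step averages, or confidence intervals for the root at ties.

*Other estimators.* Inference for optimal values at ties is possible by sequential sample splitting or smoothing [11–14]. These methods fit additional nuisance functions and do not describe the iterates of (1). Regular estimators do not exist at ties [15].

### What is new

1. A strong approximation of (1) by nonlinear diffusions, with error $o(t^{-1/2})$, and an FCLT. Both hold uniformly over models and without differentiability (Theorems 1 and 2).
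2. An asymptotically exact online interval at ties, and a uniformly valid interval with no gap condition (Theorem 3). Both use only the unmodified iterates and $O(1)$ extra memory.
3. For Q-learning, an exact criterion for the failure of Polyak–Ruppert averaging. Moreover, uniform validity costs nothing asymptotically when the optimal policy is unique (Theorem 4).

Our stability and mixing assumptions are global, whereas [1] uses local stability together with high-level path conditions. The coverage statements are asymptotic, and the behavior policy is fixed.

The $\sqrt\eta$ bias and the idea of extrapolating it away come from [9, 10]. We also use the Poisson equation as in [1], an auxiliary noise filter in the style of [16], Wu's coupling of innovations [17], growing batches [18], and the invariance principle of [19].

## 2. Results

### 2.1 Setting

The chain has a standard Borel state space, kernel $\mathcal P$ and invariant law $\mu$. The initial point $x_1\in\mathbb R^d$ is deterministic. Put $g(x)=\int H(x,\xi)\,\mu(d\xi)$, suppose $g(x^\star)=0$, and write $f(u)=g(x^\star+u)$. The target is $\vartheta=\varphi(x^\star)$ for a map $\varphi:\mathbb R^d\to\mathbb R^{d'}$, and $y_t=\varphi(x_t)$. We write $|\cdot|$ for the Euclidean norm and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

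We allow two kinds of step size, with $c>0$:
$$\text{(P)}\quad \eta_t=ct^{-\kappa},\ \ \tfrac12<\kappa<1;\qquad\qquad \text{(L)}\quad \eta_t=\frac{c(1+\log t)}t,\ \ \kappa:=1 .$$
Set $\sigma_t=\sqrt{\eta_t}$ and $\tau_t=\sum_{j<t}\eta_j$. In both cases $t\eta_t\uparrow\infty$, so $0\le\eta_t-\eta_{t+1}\le\eta_t/t\le\eta_t^2/c$.

Fix $L\ge1$, $\lambda\in(0,1]$ and $0<\beta<\kappa-\frac12$.

**(A1)** $\sup_\xi\|\mathcal P^n(\xi,\cdot)-\mu\|_{TV}\le Le^{-n/L}$. The maps $H(\cdot,\xi)$ and $\varphi$ are $L$-Lipschitz. Also $|x_1-x^\star|\le L$ and $\sup_t\|H(x^\star,\xi_t)\|_2\le L$.

**(A2)** For some norm with $|u|/L\le|u|_*\le L|u|$, the map $u\mapsto u-hf(u)$ is $(1-\lambda h)$-Lipschitz in $|\cdot|_*$ for $0\le h\le1/L$.

**(A3)** The chain can be coupled with a Brownian motion $B$, with covariance $\Omega$ of norm at most $L$, so that
$$E_n:=B(n)+\sum_{t\le n}H(x^\star,\xi_t)\quad\text{satisfies}\quad\|E_n\|_2\le Ln^\beta .$$

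Condition (A2) covers contractions in any norm and strongly monotone Lipschitz fields. Condition (A3) concerns only the noise. Lemma 1 verifies it, for every $\beta>0$, for bounded noise and regenerative chains.

A *class* is a set of models satisfying (A1)–(A3) with the same dimensions, step sizes and constants. Constants $C$ and $o(1)$ terms are uniform over the class, except in statements about one fixed model.

### 2.2 Limit theory

Let $W$ be a two-sided Brownian motion with covariance $\Omega$. For $\sigma\in\mathbb R$, let $Z^\sigma$ be the stationary solution, constructed in Lemma 2, of
$$dZ=-f(Z)\,d\tau+\sigma\,dW. \tag{2}$$
Put $b(\sigma)=\mathbb E\varphi(x^\star+Z^\sigma(0))-\vartheta$. For $\sigma>0$ put
$$c_\sigma(\tau)=\sigma^{-2}\operatorname{Cov}\big(\varphi(x^\star+Z^\sigma(\tau)),\,\varphi(x^\star+Z^\sigma(0))\big),\qquad \Gamma(\sigma)=\int_{\mathbb R}c_\sigma(\tau)\,d\tau .$$

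**Theorem 1 (strong approximation).** Under (A1)–(A3), $W$ can be chosen so that, for all $t$,
$$\big\|x_t-x^\star-Z^{\sigma_t}(\tau_t)\big\|_2\le C\delta_t,\qquad \delta_t:=\eta_tt^\beta+\frac1{t\sigma_t}=o(t^{-1/2}).$$

For a fixed model, the following weak substitute for differentiability identifies the limit.

**(A4)** There are positively homogeneous maps $f_0,\varphi_0$ and $\nu\in(0,1]$ with $\kappa(1+\nu)>1$ such that, as $u\to0$,
$$f(u)=f_0(u)+O(|u|^{1+\nu}),\qquad \varphi(x^\star+u)=\vartheta+\varphi_0(u)+O(|u|^{1+\nu}).$$

Under (A4), let $Y$ be the stationary solution of $dY=-f_0(Y)\,d\tau+dW$, and put
$$m=\mathbb E\varphi_0(Y(0)),\qquad \Gamma_0=\int_{\mathbb R}\operatorname{Cov}\big(\varphi_0(Y(\tau)),\varphi_0(Y(0))\big)\,d\tau .$$

**Theorem 2 (FCLT).** Partial sums below are linearly interpolated, and convergence is in $C([0,1],\mathbb R^{d'})$.

(a) Choose one model from a class for each $T$. Suppose $T^{-1}\sum_{t\le Tr}\Gamma(\sigma_t)\to V(r)$ for all $r$; every subsequence has a further subsequence with this property. Then
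$$T^{-1/2}\sum_{t\le Tr}\big(y_t-\vartheta-b(\sigma_t)\big)$$
converges to the centered Gaussian process with independent increments and covariance $V(r)$ at time $r$.

(b) For a fixed model satisfying (A1)–(A4), and a standard Brownian motion $\mathcal W$,
$$T^{-1/2}\sum_{t\le Tr}\big(y_t-\vartheta-m\sqrt{\eta_t}\big)\Rightarrow\Gamma_0^{1/2}\,\mathcal W(r). \tag{3}$$

If $f_0(u)=Gu$ and $\varphi$ is the identity, then $m=0$ and $\Gamma_0=G^{-1}\Omega G^{-\top}$, which is the classical limit. If $m\ne0$, the drift in (3) dominates the fluctuations.

### 2.3 Inference

Let $\varphi$ be scalar. Regress $y_1,\dots,y_T$ on $(1,\sigma_t)$ by least squares. Call the intercept $\hat\vartheta$ and the residuals $\hat e_t$. With $\langle u,v\rangle=T^{-1}\sum_{t\le T}u_tv_t$, define
$$\bar\sigma=\langle\sigma,\mathbf 1\rangle,\qquad \varsigma^2=\langle\sigma,\sigma\rangle-\bar\sigma^2,\qquad \psi_t=\frac{\sigma_t-\bar\sigma}{\varsigma},\qquad w_t=1-\frac{\bar\sigma}{\varsigma}\psi_t .$$
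Then $\hat\vartheta=\langle w,y\rangle$, while $\bar y=\langle\mathbf 1,y\rangle$ is the Polyak–Ruppert average.

Let $t_1=1$ and $t_{j+1}=t_j+\lceil t_j(t_j\eta_{t_j})^{-1/3}\rceil$. The *batches* $I$ are the nonempty integer sets $[t_j,t_{j+1})\cap[1,T]$. For $a\in\{w,\mathbf 1\}$ put
$$\operatorname{se}(a)^2=T^{-2}\sum_I\Big(\sum_{t\in I}a_t\hat e_t\Big)^2 .$$
With $z$ the standard normal $(1-\alpha/2)$-quantile, define
$$\mathrm{CI}_T=\big[\hat\vartheta-z\operatorname{se}(w),\ \hat\vartheta+z\operatorname{se}(w)\big],\qquad \mathrm{CI}_T^+=\big[\hat\vartheta-z\operatorname{se}(w),\ \bar y+z\operatorname{se}(\mathbf 1)\big].$$
To compute these online, form the batch sums of $(1,\sigma_t,\sigma_t^2,y_t,\sigma_ty_t)$ and accumulate their totals and outer products. This takes constant memory and does not require knowing $T$ in advance.

The uniform result uses the order structure of dynamic programming.

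**(A5)** The function $\varphi$ is nondecreasing and convex. So is each coordinate of $u\mapsto u-hf(u)$, for all small $h>0$.

**Theorem 3 (inference).**

(a) *Exactness.* For a fixed model satisfying (A1)–(A4) with $\Gamma_0>0$,
$$\sqrt T(\hat\vartheta-\vartheta)\Rightarrow N\Big(0,\big(\tfrac{2-\kappa}{\kappa}\big)^2\Gamma_0\Big).$$
Moreover $T\operatorname{se}(w)^2$ converges in probability to this variance, so $\mathbb P(\vartheta\in\mathrm{CI}_T)\to1-\alpha$.

(b) *Uniform validity.* Let $\mathcal C$ be a class whose models satisfy (A5) and $\inf_{\sigma>0}\Gamma(\sigma)\ge1/L$. Then
$$\liminf_{T\to\infty}\ \inf_{\mathcal C}\ \mathbb P(\vartheta\in\mathrm{CI}_T^+)\ge1-\alpha,\qquad \sup_{\mathcal C}\ \mathbb E\operatorname{length}(\mathrm{CI}_T^+)=O(\sqrt{\eta_T}).$$
Each endpoint errs with probability at most $\alpha/2+o(1)$, uniformly.

(c) *Oracle length.* In (a), suppose $m=0$ and the steps are (L). Then $\sqrt T\operatorname{length}(\mathrm{CI}_T^+)\to2z\sqrt{\Gamma_0}$ in probability.

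### 2.4 Q-learning

Consider a finite MDP with bounded rewards and discount $\gamma\in(0,1)$. One trajectory is generated by a behavior policy with full support whose state chain is irreducible and aperiodic. Q-learning updates only the visited entry:
$$q_{t+1}(S_t,A_t)=(1-\eta_t)\,q_t(S_t,A_t)+\eta_t\big(R_t+\gamma\max_aq_t(S_{t+1},a)\big).$$
For a pair $i=(s,a)$, let $\mu_i$ be its stationary probability. Let $v_i$ be the variance of $R_t+\gamma\max_{a'}q^\star(S_{t+1},a')$ given $(S_t,A_t)=i$.

The target is either an action value, $\varphi(q)=q(s,a)$, or the optimal value from an initial law $p_0$, namely $\varphi(q)=\sum_sp_0(s)\max_aq(s,a)$.

Say that *a tie is reachable* if an agent choosing uniformly among optimal actions has positive probability of visiting a state with at least two optimal actions. For the first target, the agent starts at the successor of $(s,a)$. For the second, it starts from $p_0$.

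**Theorem 4.**

(a) For every such MDP, and steps (P) or (L), conditions (A1)–(A5) hold. Hence the FCLT (3) holds, and $m\ge0$.

In the remaining parts, assume all $v_i>0$.

(b) We have $\Gamma_0>0$. Thus $\mathrm{CI}_T$ has limiting coverage $1-\alpha$, with or without ties.

(c) We have $m>0$ if and only if a tie is reachable. In that case $\sqrt T(\bar y-\vartheta)\to+\infty$ in probability. If also $\kappa\le3/4$, the coverage of the 95% interval $P_5$ recommended in [1] tends to zero.

(d) Let $\kappa>3/4$, which includes (L). Fix the state and action sets, $\gamma$, $q_1$ and a constant $K$. Then Theorem 3(b) holds over all MDPs and behavior policies such that $|R_t|\le K$, $\mu_i\ge1/K$, $v_i\ge1/K$, and the $n$-step state distributions are within $Ke^{-n/K}$ of stationarity in total variation. No condition is placed on the action gaps.

(e) Suppose the optimal policy is unique and the steps are (L). Then both intervals have length $(2z+o_p(1))\sqrt{\Gamma_0/T}$, and $\Gamma_0$ is the classical Polyak–Ruppert variance.

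Thus, under (L), the single interval $\mathrm{CI}_T^+$ is uniformly valid and has expected length $O(\sqrt{\log T/T})$ throughout the class. When the optimal policy is unique, it is asymptotically as short as the Wald interval of an oracle who knows both this fact and the variance.

## 3. Preliminaries

**Lemma 1.** Assume (A1) and that $H(x^\star,\cdot)$ is bounded. Suppose $\mathcal P(\xi,\cdot)$ dominates a fixed nonzero measure for all $\xi$ in a set of positive $\mu$-measure. Then (A3) holds for every $\beta>0$, with $L$ depending on $\beta$ and the model.

*Proof.* Nummelin splitting [20, Ch. 5] cuts the trajectory into an initial delay and i.i.d. cycles. By uniform ergodicity, regeneration within a fixed number of steps has probability bounded below from every state. Hence the delay and the cycle lengths have exponential moments.

We use Theorem 1 of Bashtova and Shashkin [19], which states the following. Let $X$ be an $\mathbb R^d$-valued cumulative process with i.i.d. cycles and zero mean increment per cycle. Suppose the cycle length and the maximal increment within a cycle have exponential moments. Then $X$ can be coupled with a possibly degenerate Brownian motion $B$ so that, for $n\ge1$ and $x>0$,
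$$\mathbb P\Big(\sup_{u\le n}|X(u)-B(u)|\ge C\log n+x\Big)\le Ce^{-x/C}.$$
Apply this to the partial sums of $-H(x^\star,\xi_t)$ after the delay. Restoring the delay changes the $n$th partial sum by at most $2\sup|H(x^\star,\cdot)|$ times its length. Thus $\|E_n\|_2=O(1+\log n)$. ∎

Let $Z^\sigma_\rho$ be the solution of (2) on $[\rho,\infty)$ started from $0$.

**Lemma 2.** The limit $Z^\sigma=\lim_{\rho\to-\infty}Z_\rho^\sigma$ exists in $L^4$. It is a stationary solution of (2), adapted to the increments of $W$, and $Z^0=0$. Moreover,
$$\begin{aligned}
\|Z^\sigma(\tau)-Z^{\sigma'}(\tau)\|_4&\le C|\sigma-\sigma'|,\\
\|Z^\sigma(\tau)-Z^\sigma_\rho(\tau)\|_4&\le C|\sigma|e^{-\lambda(\tau-\rho)},\\
\|Z^\sigma(\tau+h)-Z^\sigma(\tau)\|_4&\le C|\sigma|\sqrt h .
\end{aligned}\tag{4}$$

*Proof.* For a continuous driver $\omega$, consider $dZ=-f(Z)\,d\tau+d\omega$. Let $Z'$ solve the same equation with an additional continuous forcing $e(\tau)\,d\tau$. Then $Z-Z'$ is $C^1$. By (A2), the upper right derivative of $|Z-Z'|_*$ is at most $-\lambda|Z-Z'|_*+|e|_*$. Hence
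$$|Z(\tau)-Z'(\tau)|_*\le e^{-\lambda(\tau-\rho)}|Z(\rho)-Z'(\rho)|_*+\int_\rho^\tau e^{-\lambda(\tau-u)}|e(u)|_*\,du. \tag{5}$$
If instead $Z,Z'$ agree at time $\rho$ and have drivers $\omega,\omega'$, Gronwall's inequality gives
$$|Z(\rho+h)-Z'(\rho+h)|\le e^{Lh}\sup_{0\le u\le h}\big|(\omega-\omega')(\rho+u)-(\omega-\omega')(\rho)\big|. \tag{6}$$

Let $\Delta(\tau)$ be the $L^4$ norm of $|Z_\rho^\sigma(\tau)-Z_\rho^{\sigma'}(\tau)|_*$. By (5) and (6),
$$\Delta(\tau+h)\le e^{-\lambda h}\Delta(\tau)+C|\sigma-\sigma'|\qquad(0\le h\le1).$$
Thus $\Delta\le C|\sigma-\sigma'|$. Taking $\sigma'=0$ gives $\|Z^\sigma_\rho(\tau)\|_4\le C|\sigma|$.

For $\rho'<\rho\le\tau$, (5) now bounds $\sup_{u\ge\tau}|Z^\sigma_{\rho'}(u)-Z^\sigma_\rho(u)|$ in $L^4$ by $C|\sigma|e^{-\lambda(\tau-\rho)}$. This gives the limit, its stated properties, and the first two bounds. The third follows from (2) when $h\le1$, and from the moment bound otherwise. ∎

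For $\tau\ge\rho$, the variable $Z^\sigma_\rho(\tau)$ is independent of $Z^{\sigma'}(\rho)$. So (4) gives, for $\sigma,\sigma'>0$,
$$\big|\operatorname{Cov}\big(\varphi(x^\star+Z^\sigma(\tau)),\varphi(x^\star+Z^{\sigma'}(\rho))\big)\big|\le C\sigma\sigma'e^{-\lambda|\tau-\rho|}. \tag{7}$$
Hence $\Gamma(\sigma)$ is bounded. It is positive semidefinite because it is a long-run covariance. By (4), the functions $c_\sigma$ are uniformly $\frac12$-Hölder.

Comparison with an integral gives, for all $\tau$ and $M\ge0$,
$$\sum_{t:\,|\tau_t-\tau|\ge M}\eta_te^{-\lambda|\tau_t-\tau|}\le Ce^{-\lambda M}. \tag{8}$$

Fix $t_0\ge2$ with $\eta_{t_0}\le1/L$.

**Lemma 3.** Let $\ell_t>0$ satisfy $\ell_{t+1}/\ell_t=1+O(1/t)$. Suppose $u_t\ge0$ and
$$u_{t+1}\le(1-\lambda\eta_t)u_t+K\eta_t\ell_t\qquad(t_0\le t<n).$$
Then $u_t\le C(K+u_{t_0})\ell_t$ for $t_0\le t\le n$, with $C$ independent of $n$ and $K$.

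*Proof.* Since $t\eta_t\to\infty$, we have $(1-\lambda\eta_t/2)\ell_t\le\ell_{t+1}$ beyond a fixed index. The claim is immediate up to that index. Beyond it, $u_t\le M\ell_t$ with $M\ge2K/\lambda$ implies $u_{t+1}\le M\ell_{t+1}$. ∎

## 4. Proof of Theorem 1

Define $W$ on $[0,\infty)$ by $W(0)=0$ and
$$W(\tau_t+r\eta_t)-W(\tau_t)=\sigma_t\big(B(t-1+r)-B(t-1)\big),\qquad0\le r\le1.$$
Extend it independently to negative times. It is a Brownian motion with covariance $\Omega$. Write $X_t=x_t-x^\star$ and $Z_t=Z^{\sigma_t}(\tau_t)$.

**Step 1: the diffusion nearly satisfies the recursion.** Integrate (2) with $\sigma=\sigma_t$ over $[\tau_t,\tau_{t+1}]$, and then replace $\sigma_t$ by $\sigma_{t+1}$. By (4),
$$Z_{t+1}=Z_t-\eta_tf(Z_t)+\eta_t\big(B(t)-B(t-1)\big)+\eta_tr_t,$$
where
$$\|r_t\|_2\le C\Big(\eta_t+\frac{\sigma_t-\sigma_{t+1}}{\eta_t}\Big)\le C\delta_t .$$

**Step 2: the Markov noise.** The function $J(x,\xi)=H(x,\xi)-H(x^\star,\xi)-g(x)$ is $\mu$-centered, is $2L$-Lipschitz in $x$, and vanishes at $x^\star$. By (A1), $U=\sum_{n\ge0}\mathcal P^nJ$ solves $U-\mathcal PU=J$. It is $C$-Lipschitz in $x$ and vanishes at $x^\star$. Put
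$$p_t=\mathcal PU(x_t,\xi_{t-1}),\qquad D_t=U(x_t,\xi_t)-p_t,\qquad r'_t=p_{t+1}-\mathcal PU(x_t,\xi_t).$$
Then $J(x_t,\xi_t)=D_t+p_t-p_{t+1}+r_t'$. The $D_t$ are martingale differences for the filtration of the chain. With $F_t=E_{t-1}-p_t$, we obtain
$$X_{t+1}-Z_{t+1}=X_t-Z_t-\eta_t\big(f(X_t)-f(Z_t)\big)-\eta_t\chi_t, \tag{9}$$
where
$$\chi_t=D_t+(F_{t+1}-F_t)+(r_t+r_t').$$

Fix $n\ge t_0$ and let $K=1+\max_{t\le n}\|X_t\|_2/\sigma_t$, which is finite by (A1). Note that $|r_t'|\le C\eta_t|H(x_t,\xi_t)|$. Therefore, for $t_0\le t\le n$,
$$\|D_t\|_2\le CK\sigma_t,\qquad\|F_t\|_2\le CKt^\beta,\qquad\|r_t+r_t'\|_2\le CK\delta_t .$$

**Step 3: a linear filter.** Define $z_{t_0}=0$ and $z_{t+1}=(1-\eta_t)z_t-\eta_t\chi_t$. Split $z=z^{(1)}+z^{(2)}+z^{(3)}$ according to the three terms of $\chi_t$.

Martingale orthogonality gives
$$\|z^{(1)}_{t+1}\|_2^2\le(1-\eta_t)\|z_t^{(1)}\|_2^2+CK^2\eta_t^3 .$$
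Hence $\|z_t^{(1)}\|_2\le CK\eta_t$ by Lemma 3.

The sequence $\tilde z_t=z_t^{(2)}+\eta_tF_t$ satisfies
$$\tilde z_{t+1}=(1-\eta_t)\tilde z_t+\eta_t^2F_t-(\eta_t-\eta_{t+1})F_{t+1}.$$
Hence Lemma 3 gives $\|z_t^{(2)}\|_2\le CK\eta_tt^\beta$.

Lemma 3 also gives $\|z_t^{(3)}\|_2\le CK\delta_t$ directly. Altogether, $\|z_t\|_2\le CK\delta_t$ for $t_0\le t\le n$. No joint adaptedness of $B$ and the chain has been used.

**Step 4: contraction.** Let $u_t=X_t-Z_t-z_t$. By (9),
$$u_{t+1}=u_t-\eta_t\big(f(Z_t+u_t)-f(Z_t)\big)+\eta_t\big(f(X_t-z_t)-f(X_t)+z_t\big).$$
So (A2) yields $|u_{t+1}|_*\le(1-\lambda\eta_t)|u_t|_*+C\eta_t|z_t|$. On any fixed initial segment, $\|X_t\|_2$ is bounded by (A1). Lemma 3 therefore gives
$$\|X_t-Z_t\|_2\le CK\delta_t\qquad(t\le n). \tag{10}$$

Finally, $\delta_t/\sigma_t\to0$, because $\beta<\kappa/2$ and $t\eta_t\to\infty$. By (10) and $\|Z_t\|_2\le C\sigma_t$, we have $\|X_t\|_2/\sigma_t\le C+K/2$ for all $t\le n$ beyond an index that does not depend on $n$. The earlier indices contribute a constant. Thus $K\le C+K/2$, so $K$ is bounded uniformly in $n$. Now (10) proves the theorem. ∎

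## 5. Proof of Theorem 2

Put $\varepsilon_t=(t(1+\log t))^{-1/2}$, so that $\delta_t\le C\varepsilon_t$. Theorem 1 gives
$$y_t=\vartheta+b(\sigma_t)+\zeta_t+\mathcal R_t,\qquad \|\mathcal R_t\|_2\le C\varepsilon_t, \tag{11}$$
where $\zeta_t=\varphi(x^\star+Z_t)-\mathbb E\varphi(x^\star+Z_t)$.

**Lemma 4.** For all deterministic vectors $a_t$,
$$\Big\|\sum_{t\le T}a_t^\top\zeta_t\Big\|_4\le C\Big(\sum_{t\le T}|a_t|^2\Big)^{1/2}.$$

*Proof.* Let $\mathcal G_k$ be generated by the increments of $W$ before $\tau_k$, and let $\mathsf P_k=\mathbb E[\,\cdot\mid\mathcal G_{k+1}]-\mathbb E[\,\cdot\mid\mathcal G_k]$.

For $k<t$, form $\zeta_t^{(k)}$ from $\zeta_t$ by independently resampling the increments of $W$ on $[\tau_k,\tau_{k+1}]$. Then $\mathsf P_k\zeta_t=\mathbb E[\zeta_t-\zeta_t^{(k)}\mid\mathcal G_{k+1}]$. Use (6) on that interval and (5) afterwards to get
$$\|\mathsf P_k\zeta_t\|_4\le C\sigma_k\sigma_te^{-\lambda(\tau_t-\tau_k)}.$$
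For $k\ge t$, $\mathsf P_k\zeta_t=0$. Burkholder's and Minkowski's inequalities, followed by Cauchy–Schwarz and (8), give
$$\begin{aligned}
\Big\|\sum_k\mathsf P_k\sum_ta_t^\top\zeta_t\Big\|_4^2
&\le C\sum_k\eta_k\Big(\sum_t|a_t|\sigma_te^{-\lambda|\tau_t-\tau_k|}\Big)^2\\
&\le C\sum_{k,t}\eta_k|a_t|^2e^{-\lambda|\tau_t-\tau_k|}\le C\sum_t|a_t|^2 .
\end{aligned}$$
It remains to bound $\sum_ta_t^\top\mathbb E[\zeta_t\mid\mathcal G_1]$. By (4), $\|\mathbb E[\zeta_t\mid\mathcal G_1]\|_4\le C\sigma_te^{-\lambda\tau_t}$, so Cauchy–Schwarz and (8) give the same bound. ∎

**Proposition 5.** Let $a_t=a_{T,t}$ be deterministic weights such that $r\mapsto a_{T,\lceil Tr\rceil}$ converges in $L^2(0,1)$. Put
$$N_I=T^{-1/2}\sum_{t\in I}a_t^\top\zeta_t,\qquad N=(N_I)_I,\qquad V_T=T^{-1}\sum_{t\le T}a_t^\top\Gamma(\sigma_t)a_t .$$
Then, uniformly over the class and for each real $\theta$,
$$\mathbb E e^{i\theta\sum_IN_I}-e^{-\theta^2V_T/2}\to0,\qquad\big\|\,|N|-V_T^{1/2}\big\|_2\to0 .$$

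*Proof.* Replacing $a$ by other weights $a'$ changes each of $\sum_IN_I$, $|N|$ and $V_T^{1/2}$ by at most $C(T^{-1}\sum_t|a_t-a'_t|^2)^{1/2}$ in $L^2$. This follows from Lemma 4 and the boundedness of $\Gamma$. By density, we may therefore assume $a_t=a(t/T)$, where $a$ is Lipschitz and vanishes on $[0,\epsilon]$. Constants may now depend on $a$ and $\epsilon$.

Every batch has length $o(T)$. Only $O((T\eta_T)^{1/3})$ batches meet $[\epsilon T,T]$, and the others contribute nothing.

*Independence.* For $t$ in a batch with first index $j$, define $\zeta'_t$ as the centered version of $\varphi(x^\star+Z^{\sigma_t}_{\tau_j}(\tau_t))$. The corresponding sums $N'_I$ use disjoint increments of $W$, so they are independent. By (4) and (8),
$$\|N_I-N_I'\|_4\le CT^{-1/2}\sum_{t\in I}\sigma_te^{-\lambda(\tau_t-\tau_j)}\le C(T\eta_T)^{-1/2}.$$
Thus $\sum_I\|N_I-N_I'\|_4=O((T\eta_T)^{-1/6})\to0$. By Lemma 4,
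$$\sum_I\mathbb E(N_I')^4\le C\sum_I(|I|/T)^2+o(1)\to0. \tag{12}$$

*Variance.* We have $\sum_I\mathbb EN_I^2=T^{-1}\sum_t\Lambda_t$, where
$$\Lambda_t=\sum_{u\text{ in the batch of }t}a_u^\top\operatorname{Cov}(\zeta_u,\zeta_t)\,a_t .$$
On $[\epsilon T,T]$ the numbers $\sigma_u$ are comparable. So (7) and (8) give $|\Lambda_t|\le C$. They also show that the terms with $|\tau_u-\tau_t|>M$ contribute $O(e^{-\lambda M})$.

Fix $M$. Discard the indices $t\ge\epsilon T$ within $\tau$-distance $M$ of an end of their batch. There are $O(M\eta_T^{-1}(T\eta_T)^{1/3})=o(T)$ of them.

For a remaining $t\ge\epsilon T$ and $|\tau_u-\tau_t|\le M$, we have $|u-t|\le M/\eta_T=o(T)$. Hence $a_u=a_t+o(1)$ and $\sigma_u/\sigma_t=1+o(1)$. The first bound in (4) then gives
$$\operatorname{Cov}(\zeta_u,\zeta_t)=\eta_u\big(c_{\sigma_t}(\tau_u-\tau_t)+o(1)\big).$$
Summing over $u$ produces a Riemann sum of a uniformly Hölder function. Therefore
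$$\Lambda_t=a_t^\top\Gamma(\sigma_t)a_t+O(e^{-\lambda M})+o(1).$$
Let $T\to\infty$ and then $M\to\infty$. This gives $\sum_I\mathbb EN_I^2=V_T+o(1)$, and the same holds for the $N'_I$.

The first claim now follows from (12) and Lyapunov's theorem. Independence and (12) also give $\sum_I(N_I')^2-V_T\to0$ in $L^2$, which implies the second. ∎

**Proof of Theorem 2(a).** Subsequential limits $V$ exist by Arzelà–Ascoli, since $\Gamma$ is bounded. In (11), $T^{-1/2}\sum_{t\le T}|\mathcal R_t|\to0$ in $L^2$. Proposition 5 with step-function weights gives the finite-dimensional limits.

By Lemma 4, the increment of the interpolated, normalized $\zeta$-sums between $r$ and $r'$ has fourth moment at most $C|r-r'|^2$. Kolmogorov's criterion gives tightness. ∎

**Proof of Theorem 2(b).** The map $f_0(u)=\lim_{\sigma\downarrow0}f(\sigma u)/\sigma$ inherits the Lipschitz bound and (A2). So Lemma 2 constructs $Y$. The map $\varphi_0$ is also Lipschitz, and hence the remainder bounds in (A4) hold for all $u$.

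By homogeneity, $\sigma Y$ solves (2) with the additional forcing $(f-f_0)(\sigma Y)$, whose $L^2$ norm is $O(\sigma^{1+\nu})$. Letting $\rho\to-\infty$ in (5) gives $\|Z^\sigma(\tau)-\sigma Y(\tau)\|_2\le C\sigma^{1+\nu}$. Therefore
$$\big\|\varphi(x^\star+Z^\sigma(\tau))-\vartheta-\sigma\varphi_0(Y(\tau))\big\|_2\le C\sigma^{1+\nu}.$$
Thus $b(\sigma)=m\sigma+O(\sigma^{1+\nu})$. Also $\Gamma(\sigma)\to\Gamma_0$ as $\sigma\downarrow0$, by (7) and dominated convergence. Since $\sigma_t^{1+\nu}\le C\varepsilon_t$, the decomposition (11) holds with $m\sigma_t$ in place of $b(\sigma_t)$. Part (a) completes the proof. ∎

## 6. Proof of Theorem 3

### 6.1 The weights

By construction,
$$\langle w,\mathbf 1\rangle=1,\qquad\langle w,\sigma\rangle=0,\qquad\langle w,w\rangle=1+\bar\sigma^2/\varsigma^2 .$$
For both kinds of step size, $\bar\sigma/\sigma_T\to2/(2-\kappa)$.

Under (P), $\sigma_{\lceil Tr\rceil}/\sigma_T\to r^{-\kappa/2}$ in $L^2(0,1)$. Hence
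$$\frac{\varsigma^2}{\eta_T}\to\frac1{1-\kappa}-\frac4{(2-\kappa)^2}=\frac{\kappa^2}{(1-\kappa)(2-\kappa)^2}.$$
Under (L), $T\varsigma^2\sim\frac c2\log^2T$, so $\bar\sigma/\varsigma\to0$. In both cases $w_{\lceil Tr\rceil}$ converges in $L^2(0,1)$, and
$$\langle w,w\rangle\to\big((2-\kappa)/\kappa\big)^2. \tag{13}$$

Since $\bar\sigma\le C\sigma_T\le C\sigma_t$, we have $|\psi_t|\le C\sigma_t/\varsigma$. Under (P), $\sum_{t\le T}\sigma_t\varepsilon_t=o(T^{(1-\kappa)/2})$. Under (L), $\sigma_t\varepsilon_t=\sqrt c/t$. It follows that
$$T^{-1/2}\sum_{t\le T}|\psi_t|\varepsilon_t=O(1),\qquad T^{-1/2}\sum_{t\le T}|w_t|\varepsilon_t\to0. \tag{14}$$
For the second statement, use that the first quantity is $o(1)$ under (P), and that $\bar\sigma/\varsigma\to0$ under (L).

### 6.2 The estimator and its standard error

Write (11) as $y=\vartheta\mathbf 1+\mathbf b+\zeta+\mathcal R$ in $\mathbb R^T$. For part (b), take $\mathbf b_t=b(\sigma_t)$. For parts (a) and (c), take $\mathbf b_t=m\sigma_t$, as permitted by the proof of Theorem 2(b).

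Let $a\in\{w,\mathbf 1\}$, and use the notation of Proposition 5. By (14) and $T^{-1/2}\sum_{t\le T}\varepsilon_t\to0$,
$$\sqrt T\big(\langle a,y\rangle-\vartheta\big)=\sqrt T\langle a,\mathbf b\rangle+\sum_IN_I+o_{L^2}(1). \tag{15}$$

Define the linear map $(\mathcal Lu)_I=T^{-1/2}\sum_{t\in I}a_tu_t$. Its Euclidean operator norm is
$$\omega_T=\max_I\Big(T^{-1}\sum_{t\in I}a_t^2\Big)^{1/2}.$$
This tends to zero, because the weights converge in $L^2$ and $\max_I|I|=o(T)$.

Let $\Pi u=\langle u,\mathbf 1\rangle\mathbf 1+\langle u,\psi\rangle\psi$ be the least-squares projection. Then $\sqrt T\operatorname{se}(a)=|\mathcal L(y-\Pi y)|$.

Lemma 4 and (14) show that $\sqrt T\langle\zeta+\mathcal R,\mathbf 1\rangle$ and $\sqrt T\langle\zeta+\mathcal R,\psi\rangle$ are bounded in $L^2$. Hence $|\Pi(\zeta+\mathcal R)|$ is bounded in $L^2$, and $\mathcal L\Pi(\zeta+\mathcal R)\to0$ in $L^2$. Also $|\mathcal L\mathcal R|\le T^{-1/2}\sum_t|a_t\mathcal R_t|\to0$ in $L^2$. Therefore
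$$\sqrt T\operatorname{se}(a)=|N+\mathbf d|+o_{L^2}(1),\qquad \mathbf d:=\mathcal L(\mathbf b-\Pi\mathbf b). \tag{16}$$

The vector $\mathbf d$ is deterministic. If $\mathbf d\neq0$, Lemma 4 shows that the component of $N$ along $\mathbf d$ has $L^2$ norm at most $C\omega_T$. The orthogonal component of $N$ is unchanged by adding $\mathbf d$. So Proposition 5 gives, in every case and uniformly,
$$\sqrt T\operatorname{se}(a)\ge V_T^{1/2}-o_p(1). \tag{17}$$
Thus a misspecified regression can only enlarge the standard error, asymptotically.

### 6.3 Parts (a) and (c)

Here $\langle w,\mathbf b\rangle=0$ and $\mathbf d=0$. Since $\Gamma(\sigma_t)\to\Gamma_0$ and $\max_tw_t^2/T\to0$, (13) gives $V_T\to((2-\kappa)/\kappa)^2\Gamma_0$ for $a=w$. Part (a) follows from (15), (16) and Proposition 5.

In (c), both $T\operatorname{se}(w)^2$ and $T\operatorname{se}(\mathbf 1)^2$ tend to $\Gamma_0$ in probability. Moreover,
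$$\sqrt T(\bar y-\hat\vartheta)=(\bar\sigma/\varsigma)\sqrt T\langle\zeta+\mathcal R,\psi\rangle\to0$$
in $L^2$. This proves (c).

### 6.4 Part (b)

**Lemma 6 (the two estimators bracket the target).** Under (A5), $b$ is convex, and
$$\langle w,\mathbf b\rangle\le0\le\langle\mathbf 1,\mathbf b\rangle .$$

*Proof.* Fix the path of $W$. Consider the Euler scheme for $Z^\sigma_\rho$, which starts from $0$ and repeatedly applies $u\mapsto u-hf(u)+\sigma\,\Delta W$. A nondecreasing convex function of convex functions is convex. So, by (A5) and induction, every coordinate of the scheme is convex in $\sigma\in\mathbb R$.

The scheme converges pathwise as $h\to0$, because $f$ is Lipschitz and $W$ is continuous. Hence $\varphi(x^\star+Z^\sigma_\rho(0))$ is convex in $\sigma$. Taking expectations and letting $\rho\to-\infty$ shows that $b$ is convex.

By the symmetry of $W$, $b$ is even, and $b(0)=0$. Hence $b\ge0$, which is the second inequality. Also $b(\sigma)/\sigma$ is nondecreasing on $(0,\infty)$.

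The weight $w_t$ has the sign of $\sigma^\circ-\sigma_t$, where $\sigma^\circ=\bar\sigma+\varsigma^2/\bar\sigma$. Since $\langle w,\sigma\rangle=0$,
$$\langle w,\mathbf b\rangle=\frac1T\sum_{t\le T}w_t\sigma_t\Big(\frac{b(\sigma_t)}{\sigma_t}-\frac{b(\sigma^\circ)}{\sigma^\circ}\Big).$$
Every term of this sum is nonpositive. ∎

For both choices of $a$ we have $1/L\le V_T\le C$. By Proposition 5, $\sum_IN_I/V_T^{1/2}\Rightarrow N(0,1)$ along every sequence of models in $\mathcal C$. By (15), (17) and Lemma 6,
$$\mathbb P\big(\hat\vartheta-z\operatorname{se}(w)>\vartheta\big)\le\mathbb P\Big(\sum_IN_I>zV_T^{1/2}-o_p(1)\Big)\to\alpha/2 .$$
With $a=\mathbf 1$, the same argument gives $\mathbb P(\bar y+z\operatorname{se}(\mathbf 1)<\vartheta)\le\alpha/2+o(1)$. This proves uniform coverage.

For the length, note that $|\mathbf b_t|\le C\sigma_t$ and $\langle\sigma,\sigma\rangle\le C\varsigma^2$. Cauchy–Schwarz gives
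$$|\langle\mathbf b,\psi\rangle|\le C\varsigma,\qquad T^{-1}\sum_t|a_t|\sigma_t\le\bar\sigma+\frac{\bar\sigma}{\varsigma}\langle\sigma,\sigma\rangle^{1/2}\le C\sigma_T .$$
The first bound implies $|(\mathbf b-\Pi\mathbf b)_t|\le C\sigma_t$. The second then gives $|\mathbf d|\le C\sqrt T\sigma_T$ and $|\langle a,\mathbf b\rangle|\le C\sigma_T$. By (15) and (16), both endpoints of $\mathrm{CI}_T^+$ are within $C\sigma_T$ of $\vartheta$ in $L^2$. ∎

## 7. Proof of Theorem 4

Take $\xi_t=(S_t,A_t,R_t,S_{t+1})$. Let $D=\operatorname{diag}(\mu_i)$, let $P$ be the transition matrix from pairs to states, and put $(\mathcal Mq)(s)=\max_aq(s,a)$. Then
$$f(u)=D\big[u-\gamma P\big(\mathcal M(q^\star+u)-\mathcal Mq^\star\big)\big].$$

### Part (a)

Condition (A1) follows from finiteness, ergodicity and the boundedness of rewards. For $0<h\le1$,
$$u-hf(u)=(\mathrm{Id}-hD)u+h\gamma DP\big(\mathcal M(q^\star+u)-\mathcal Mq^\star\big).$$
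This map is nondecreasing and coordinatewise convex. It is also $(1-h(1-\gamma)\min_i\mu_i)$-Lipschitz in the maximum norm. Both targets are nondecreasing and convex. So (A2) and (A5) hold.

The kernel $\mathcal P(\xi,\cdot)$ depends only on the last coordinate of $\xi$, so Lemma 1 gives (A3). The vectors $H(q^\star,\xi_t)$ are martingale differences with at most one nonzero coordinate. Hence $\Omega=\operatorname{diag}(\mu_iv_i)$.

Let $\mathcal M^\star$ denote the maximum over optimal actions only. Near zero, $\mathcal M(q^\star+u)-\mathcal Mq^\star=\mathcal M^\star u$. Thus (A4) holds with $\nu=1$ and
$$f_0(u)=D(u-\gamma P\mathcal M^\star u).$$
Here $\varphi_0(u)=u(s,a)$ for the first target and $\varphi_0(u)=p_0^\top\mathcal M^\star u$ for the second. Finally, $m\ge0$ because $b\ge0$.

### Part (b)

We prove, by a Cramér–Rao argument, that for every $\sigma>0$,
$$\Gamma(\sigma)\ge\frac{1}{(1-\gamma)^2\,\mathcal I}\ge\min_iv_i,\qquad \mathcal I:=\sum_i\frac{\mu_i}{v_i}. \tag{18}$$
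Letting $\sigma\downarrow0$ then gives $\Gamma_0>0$, and Theorem 3(a) applies.

Let $F=\sigma^{-1}\int_0^n\varphi(q^\star+Z^\sigma(\tau))\,d\tau$, so that $\operatorname{Var}(F)/n\to\Gamma(\sigma)$. Add the drift $\epsilon D\mathbf 1$ to $W$ on $[0,n]$. By the Cameron–Martin formula, the new law has $\chi^2$-divergence $e^{\epsilon^2n\mathcal I}-1$ from the old one.

For real $k$,
$$f(u+k\mathbf 1)=f(u)+k(1-\gamma)D\mathbf 1,\qquad\varphi(q+k\mathbf 1)=\varphi(q)+k.$$
So $Z^\sigma+\epsilon\sigma(1-\gamma)^{-1}\mathbf 1$ solves the drifted equation on $[0,n]$. By (5), the drifted solution started at $Z^\sigma(0)$ differs from it by at most $C\epsilon\sigma e^{-\lambda\tau}$ at time $\tau$.

The drift therefore changes $\mathbb EF$ by $\epsilon(n+O(1))/(1-\gamma)$, where $O(1)$ is uniform in $\epsilon$ and $n$. By Cauchy–Schwarz,
$$\frac{\epsilon^2(n+O(1))^2}{(1-\gamma)^2}\le\operatorname{Var}(F)\,\big(e^{\epsilon^2n\mathcal I}-1\big).$$
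Divide by $\epsilon^2$ and let $\epsilon\downarrow0$. Then let $n\to\infty$ to obtain (18).

### Part (c)

Let $\bar{\mathcal M}$ be the linear map that averages over the optimal actions in each state. Put
$$j=\mathbb E\big[\mathcal M^\star Y(0)-\bar{\mathcal M}Y(0)\big]\ge0.$$
Clearly $j(s)=0$ if $s$ has only one optimal action.

Suppose $s$ has two optimal actions and $j(s)=0$. Then the two corresponding coordinates of $Y(0)$ agree almost surely. By stationarity and continuity, they agree at all times. This is impossible, because $\Omega$ is positive definite and so their difference has positive quadratic variation. Hence $j(s)>0$ exactly at tied states.

Stationarity gives $\mathbb Ef_0(Y(0))=0$, that is, $\mathbb EY(0)=\gamma P(\bar{\mathcal M}\,\mathbb EY(0)+j)$. Therefore
$$\mathbb EY(0)=\sum_{n\ge0}(\gamma P\bar{\mathcal M})^n\gamma Pj,\qquad \mathbb E\mathcal M^\star Y(0)=\sum_{n\ge0}(\gamma\bar{\mathcal M}P)^nj .$$
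These formulas show that $m>0$ exactly when a tie is reachable.

Suppose $m>0$, and put $p=1-\kappa/2$. By (3) and $T\eta_T\to\infty$,
$$\frac1{T\sigma_T}\sum_{t\le Tr}(y_t-\vartheta)\to\frac mp\,r^p \tag{19}$$
uniformly in $r$, in probability. Taking $r=1$ gives $\sqrt T(\bar y-\vartheta)\to+\infty$.

The interval $P_5$ of [1] is $\bar y\pm t_{5,0.975}\,\mathcal D(B_T)/\sqrt T$. Here $B_T$ is the interpolated path $T^{-1/2}\sum_{t\le Tr}(y_t-\bar y)$. For a path $F$ vanishing at $0$ and $1$, the normalizer is defined by
$$5\,\mathcal D(F)^2=\mathbf a^\top\Sigma^{-1}\mathbf a,\qquad \mathbf a_k=\int_0^1F(r)r^{k-1}dr,\qquad\Sigma_{kl}=\frac1{(k+1)(l+1)(k+l+1)},$$
with $1\le k,l\le5$.

The matrix $\Sigma$ is the Gram matrix of the functions $h_k(r)=r^k/k-1/(k(k+1))$ in $L^2(0,1)$. For absolutely continuous $F$, integration by parts gives $\mathbf a_k=-\int F'h_k$. Bessel's inequality then gives $5\mathcal D(F)^2\le\int(F')^2$. For $F(r)=r^p-r$ and $\kappa\le3/4$,
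$$\int_0^1(F')^2=\frac{\kappa^2}{4(1-\kappa)}\le\frac9{16}.$$
By (19), the half-width of the interval divided by $\bar y-\vartheta$ converges in probability to
$$t_{5,0.975}\,\mathcal D(r^p-r)\le2.571\sqrt{9/80}<1 .$$
So the coverage tends to zero.

### Part (d)

Conditions (A1), (A2) and (A5) hold with uniform constants, and (18) gives the variance bound. It remains to verify (A3) uniformly. We do this with $\beta=1/4$, which is admissible when $\kappa>3/4$.

For each pair $i$, the temporal-difference error $R+\gamma(\mathcal Mq^\star)(S')-q^\star_i$ is centered and uniformly bounded, with variance $v_i$. Take independent standard Brownian motions $\mathsf B_i$. Skorokhod embedding [21, Appendix I] gives i.i.d. copies $e_{i,k}$ of this error and i.i.d. times $\theta_{i,k}$ such that
$$\sum_{k\le n}e_{i,k}=\mathsf B_i\Big(\sum_{k\le n}\theta_{i,k}\Big),\qquad\mathbb E\theta_{i,k}=v_i,\qquad\mathbb E\theta_{i,k}^4\le C.$$
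Draw a reward and next state from their conditional law given $e_{i,k}$, and use them at the $k$th visit to $i$. Choose actions with independent randomness. This generates a trajectory with the correct law.

Let $n_i$ be the number of visits to $i$ by time $n$, and put $\Theta=\sum_{k\le n_i}\theta_{i,k}$. Then
$$-\sum_{t\le n}H_i(q^\star,\xi_t)=\mathsf B_i(\Theta).$$
The centered indicator of $i$ has a uniformly bounded Poisson solution. So Burkholder's inequality gives $\|n_i-n\mu_i\|_4\le C\sqrt n$. Doob's and Burkholder's inequalities give
$$\Big\|\max_{l\le n}\Big|\sum_{k\le l}(\theta_{i,k}-v_i)\Big|\Big\|_4\le C\sqrt n .$$
Thus $\Delta=|\Theta-n\mu_iv_i|$ satisfies $\|\Delta\|_4\le C\sqrt n$.

Split the probability space into $\{\Delta\le\sqrt n\}$ and the events $\{2^{l-1}\sqrt n<\Delta\le2^l\sqrt n\}$ for $l\ge1$. The $l$th event has probability at most $C2^{-4l}$. The oscillation of $\mathsf B_i$ within distance $2^l\sqrt n$ of the time $n\mu_iv_i$ has $L^4$ norm at most $C2^{l/2}n^{1/4}$. Hölder's inequality yields
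$$\big\|\mathsf B_i(\Theta)-\mathsf B_i(n\mu_iv_i)\big\|_2\le Cn^{1/4}\sum_{l\ge0}2^{l/2}2^{-l}\le Cn^{1/4}.$$
So (A3) holds uniformly with $B_i(t)=\mathsf B_i(\mu_iv_it)$, and Theorem 3(b) applies.

### Part (e)

With a unique optimal policy, $\mathcal M^\star$ is linear. So $f_0(u)=Gu$ with $G=D(\mathrm{Id}-\gamma P\mathcal M^\star)$, and $\varphi_0(u)=\ell^\top u$ for some vector $\ell$. Then $m=0$ and
$$\int_0^nY\,d\tau=G^{-1}\big(W(n)-Y(n)+Y(0)\big).$$
Hence $\Gamma_0=\ell^\top G^{-1}\Omega G^{-\top}\ell$, the classical variance. Theorem 3(a) with $\kappa=1$ and Theorem 3(c) give the two lengths. ∎
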